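\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}

\title[An asymptotic solution of the hit problem]{An asymptotic solution of
the hit problem\\ for the Steenrod algebra and its sub-Hopf algebras}
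\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the number of generators in degree $d$ of $\F[x_1,\dots,x_n]$ over
the Steenrod algebra, or over any of its sub-Hopf algebras, with a relative
error exponentially small in $\min(n,d)$. The formula holds for
$d\le 2^{cn}$, a range which is optimal up to the value of the constant $c$.
The proof produces an explicit and asymptotically minimal set of monomial
generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be the mod $2$ Steenrod algebra, let $V_n$ be an elementary abelian
$2$-group of rank $n$, and put $S_n=H^*(BV_n)=\F[x_1,\dots,x_n]$. For a
sub-Hopf algebra $B$ of $\A$ with augmentation ideal $\bar B$, and a
$B$-module $M$, write $Q_BM=M/\bar BM$. Peterson's \emph{hit problem} asks for
a basis of $Q_\A S_n$, and in particular for its dimension in each degree $d$.
The dual of $Q_\A S_n$ is the space $P_\A H_*(BV_n)$ of homology classes
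annihilated by $\bar\A$. This is the source of Singer's transfer \cite{Singer}
\[
P_\A H_d(BV_n)\longrightarrow H^{n,n+d}(\A)
\]
to the $E_2$ term of the Adams spectral sequence. H\`a \cite{Ha} constructed a
transfer with source $P_BH_*(BV_n)=(Q_BS_n)^*$ for every $B$. He also observed
that rank-by-rank calculation was reaching its limits, and asked for global
results on the algebra $\bigoplus_nP_\A H_*(BV_n)$. The first global question
about this algebra is how large it is.

The hit problem has been solved for $n\le2$ by Peterson \cite{Peterson}, for
$n=3$ by Kameko \cite{Kameko} and for $n=4$ by Sum \cite{Sum}, who has recently
announced the answer for $n=5$ in sufficiently general degrees \cite{Sum5}.
For arbitrary $n$, Wood \cite{Wood} determined the degrees in which $Q_\A S_n$
vanishes, and Carlisle and Wood \cite{CW} bounded its dimension independently
of $d$. Exact values are known in certain sparse families of degrees, notably
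the generic degrees of Crabb--Hubbuck \cite{CH} and Nam \cite{Nam}, and the
first degree in which the Steinberg module occurs (Walker and Wood \cite{WWY}).
Powell \cite{Powell} has studied the polynomial filtration of $Q_\A S_n$ by
means of representation stability. Ph\'uc and Danchev \cite{PD} have derived
upper and lower bounds for all $(n,d)$ from the matrices of the Steenrod
squares. A general reference is \cite{WW}. We know of no earlier asymptotic
formula valid as $n\to\infty$, even along the line $d=n$.

In this paper we prove such a formula. We write $M(z)$ for the Poincar\'e
series of a graded vector space $M$, and define integers $f^B(n,d)$ by
\begin{equation}\label{eq:F}
F^B_n(z)=\sum_{d\ge0}f^B(n,d)\,z^d=\frac{1}{B(z)\,(1-z)^n}.
\end{equation}
For the whole Steenrod algebra this series is
\[
F^\A_n(z)=\frac{(1-z)(1-z^3)(1-z^7)(1-z^{15})\cdots}{(1-z)^n}.
\]
If $S_n$ were a free $B$-module, it would have exactly $f^B(n,d)$ generators
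in degree $d$. Being unstable, $S_n$ contains no nonzero free $\A$-module at
all. Nevertheless the count is very nearly correct.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $\nu_0$ with the following property.
Suppose that $\nu=\min(n,d)\ge\nu_0$ and $d\le2^{cn}$, and let $B$ be any
sub-Hopf algebra of $\A$. Then $f^B(n,d)>0$, and:
\begin{itemize}
\item[(i)] $\bigl|\dim P_BH_d(BV_n)-f^B(n,d)\bigr|\le 2^{-c\nu}f^B(n,d)$.
\item[(ii)] The number $\dim\Tor^B_1(\F,S_n)_d$ of minimal relations in
degree $d$ is at most $2^{-c\nu}f^B(n,d)$.
\item[(iii)] In degree $d$, the space $Q_\A S_n$ is spanned by a set of at
most $(1+2^{-c\nu})f^\A(n,d)$ monomials, defined by explicit conditions on the
binary digits of their exponents.
\end{itemize}
\end{theorem}

No condition is placed on the binary expansion of $d$. The range of degrees is
optimal apart from the value of $c$, since $f^\A(n,2^{n+1}-1)=-1$
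(Remark~\ref{rem:sharp}). Our proof gives $c=2^{-24}$, and we have not tried to
improve this value. The theorem concerns the source of the transfer before
$GL(n)$-coinvariants are taken. It does not determine those coinvariants, and
it does not decide the stratification conjectures of \cite{Ha}.

When $d$ is proportional to $n$ we obtain a density, together with information
on the concatenation product.

\begin{corollary}\label{cor:main}
Let $n,d\to\infty$ in such a way that $d/(n+d)\to q$, where $0<q<1$.
\begin{itemize}
\item[(i)] For every $B$, the ratio $\dim P_BH_d(BV_n)/\dim H_d(BV_n)$ tends
to $1/B(q)$. For $B=\A$ the limit is $\prod_{t\ge1}(1-q^{2^t-1})$.
\item[(ii)] There is $\kappa=\kappa(q)>0$ such that, for large $n$, the
decomposable elements of the algebra $\bigoplus_nP_\A H_*(BV_n)$ have
codimension at most $2^{-\kappa n}\dim P_\A H_d(BV_n)$ in $P_\A H_d(BV_n)$.
\end{itemize}
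\end{corollary}

For example, a minimal set of monomial generators of $S_n$ contains a
proportion of the monomials of degree $n$ which tends to
$\frac12\cdot\frac78\cdot\frac{127}{128}\cdots=0.43406\ldots$

The proof uses three familiar devices: the filtration of $S_n$ by binary weight
vectors \cite{Kameko,WW}, Wood's $\chi$-trick \cite{Wood}, and a small case of
the straightening of tableaux, which was brought into the hit problem in
\cite{WWY}. To first approximation, the Milnor element $P^s_t$ moves one binary
digit of one exponent from position $s$ to position $s+t$. We read the
exponents one after another. When these two digits are found to differ, we use
$P^s_t$ to put them in a preferred order, and then stop using it. Each such
step divides the generating function of the surviving monomials by one factor
of $\A(z)=\prod_{s,t}(1+z^{2^s(2^t-1)})$. The difficulty is that the
operations can only be used in certain orders, and that for $d$ exponential in
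$n$ the generators form a proportion $2^{-\Theta(n^2)}$ of all monomials. So
even exponentially rare failures of the procedure could spoil the count. We
control them with a system of deadlines and a supermartingale.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls what we need about $\A$ and extracts the
leading terms of the Milnor operations. The generators are constructed in
Section~\ref{sec:construction} and counted in Section~\ref{sec:count}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Corollary~\ref{cor:main} in Section~\ref{sec:appl}.

\section{The Steenrod algebra and binary digits}\label{sec:prelim}

All graded vector spaces are over $\F$, non-negatively graded and of finite
type.

\subsection{Sub-Hopf algebras}
By Milnor \cite{Milnor}, $\A^*=\F[\xi_1,\xi_2,\dots]$ with $|\xi_t|=2^t-1$.
Every sub-Hopf algebra $B$ has dual
$\A^*/(\xi_1^{2^{n_1}},\xi_2^{2^{n_2}},\dots)$ for some $0\le n_t\le\infty$
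(Adams and Margolis \cite{AM}). With $\lambda_t=2^{n_t}(2^t-1)$ and
$z^\infty=0$, we therefore have
\begin{equation}\label{eq:B}
\frac1{B(z)}=\prod_{t\ge1}\frac{1-z^{2^t-1}}{1-z^{\lambda_t}},
\qquad \lambda_t\ge2^t-1 .
\end{equation}
We use two standard facts from the theory of Hopf algebras \cite{MM}. First,
$\A$ is a free $B$-module. So if $X$ is a free $\A$-module, then $X$ is
$B$-free and $Q_BX$ has Poincar\'e series $X(z)/B(z)$. Second, if $X$ is
$\A$-free on a subspace $G$ and $M$ is any $\A$-module, then $X\otimes M$, with
the diagonal action, is $\A$-free on $G\otimes M$.

\subsection{Leading terms of the Milnor operations}
We record a monomial $x_1^{a_1}\cdots x_m^{a_m}$ by its binary digits
$a_{i,s}$, where $a_i=\sum_{s\ge0}a_{i,s}2^s$. We call $i$ the \emph{row} and
$s$ the \emph{column}. Let
\[
\Lambda=\F[e_0,e_1,\dots]/(e_0^2,e_1^2,\dots),\qquad |e_s|=2^s .
\]
The digits identify $S_m$ with $\Lambda^{\otimes m}$ as a graded vector space
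with a basis of monomials.

Fix an integer $K\ge0$. A \emph{label} is a pair $\rho=(s,s+t)$ with
$0\le s\le K$ and $t\ge1$, and $t$ is its \emph{length}. The label is
\emph{low} if $s<K$ and \emph{high} if $s=K$. Define an algebra map
$g_\rho\colon\Lambda\to\Lambda[\xi]$ by
\begin{align*}
e_s&\longmapsto e_s+\xi\,e_{s+t} &&\text{if $\rho$ is low},\\
e_v&\longmapsto e_v+\xi^{2^{v-K}}e_{v+t}\quad\text{for all }v\ge K
 &&\text{if $\rho$ is high},
\end{align*}
all other generators being fixed. Write $g_\rho=\sum_j\xi^jg_\rho^{(j)}$, so
that $g_\rho^{(0)}$ is the identity and $g^{(j)}_\rho$ has degree
$j2^s(2^t-1)$. A low label has one \emph{operator}, namely $g_\rho^{(1)}$, and
one \emph{move}, namely the pair $(s,s+t)$. The operators of a high label are
all the $g_\rho^{(j)}$ with $j\ge1$, and its moves are all the pairs $(v,v+t)$
with $v\ge K$.

Let $\cO$ be a set of labels. An \emph{$\cO$-module} is a graded vector space
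with one linear map of the appropriate degree for each operator of each label
in $\cO$. No relations are imposed. The operators act on tensor products by
the Cartan formula
\[
g_\rho^{(j)}(a\otimes b)=\sum_{i=0}^jg_\rho^{(i)}a\otimes g_\rho^{(j-i)}b .
\]
A set of homogeneous elements \emph{generates} an $\cO$-module if it spans the
module modulo the images of the operators.

\begin{lemma}\label{lem:lift}
A set of monomials which generates $\Lambda^{\otimes m}$ as an $\cO$-module
generates $S_m$ as an $\A$-module.
\end{lemma}

\begin{proof}
Let $Sq_t^j$ be the Milnor basis element dual to $\xi_t^j$. Then
$\sum_j\xi^jSq^j_t$ acts on $S_m$ as the ring map
$x_i\mapsto x_i+\xi x_i^{2^t}$. So for a monomial $\mu$, the polynomial
$Sq_t^j\mu$ is a sum over the sets $J$ of nonzero digits of $\mu$ with
$\sum_{(i,v)\in J}2^v=j$. The term indexed by $J$ is obtained by moving each
digit of $J$ from its column $v$ to column $v+t$, and carrying if it lands on a
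nonzero digit outside $J$.

Let $\omega_s$ be the number of nonzero digits in column $s$, and put
$\alpha=\sum_s\omega_s$. The \emph{type} of a monomial is
$(\alpha,\omega_0,\dots,\omega_{K-1})$, and we order types lexicographically.
A term with a carry has smaller $\alpha$ than $\mu$. Consider a term without a
carry, and let $v$ be the least column meeting $J$. This term has the same
$\alpha,\omega_0,\dots,\omega_{v-1}$ as $\mu$, and smaller $\omega_v$.

Suppose that $\rho=(s,s+t)$ is low. In $Sq_t^{2^s}\mu$, the set $J$ is either a
single digit in column $s$, or is contained in the columns $<s$. The terms of
the first kind without a carry add up to $g_\rho^{(1)}\mu$. Suppose instead
that $\rho=(K,K+t)$. In $Sq_t^{j2^K}\mu$, the terms without a carry for which
$J$ is contained in the columns $\ge K$ add up to $g^{(j)}_\rho\mu$. In both
cases the selected terms, if there are any, have a common type, and all other
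terms have smaller type.

Thus for each operator $\theta$, the element $\theta\mu$ is of a single type,
and is congruent modulo $\bar\A S_m$ to a sum of monomials of smaller type. Now
write a given monomial as a sum of generators and elements $\theta\mu$, and
keep only the summands of its own type. This shows that it is congruent modulo
$\bar\A S_m$ to a sum of generators and monomials of smaller type. Each degree
contains finitely many types, so the lemma follows by induction.
\end{proof}

\section{Construction of the generators}\label{sec:construction}

\subsection{Three lemmas on $\cO$-modules}
The first lemma lets us use up a set of labels on one tensor factor.

\begin{lemma}\label{lem:split}
Let $\cO=\cO'\sqcup\cO''$, and let $N$ and $M$ be $\cO$-modules such that the
operators of $\cO''$ vanish on $N$. If $\Gamma'$ generates $N$ over $\cO'$ and
$\Gamma''$ generates $M$ over $\cO''$, then the elements
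$\gamma'\otimes\gamma''$, with $\gamma'\in\Gamma'$ and $\gamma''\in\Gamma''$,
generate $N\otimes M$ over $\cO$.
\end{lemma}

\begin{proof}
Modulo the image of the operator $g^{(j)}_\rho$ we have
\[
g_\rho^{(j)}a\otimes b\equiv\sum_{i<j}g_\rho^{(i)}a\otimes g_\rho^{(j-i)}b .
\]
By induction on the degree of the first factor, the elements $\gamma'\otimes b$
generate $N\otimes M$. Finally,
$\gamma'\otimes\theta b=\theta(\gamma'\otimes b)$ for each operator $\theta$ of
$\cO''$.
\end{proof}

Let $T_\rho$ be the module with basis $\zero,\one$ in which
$g_\rho^{(1)}\zero=\one$ and all other values of all operators are zero. We
regard the basis elements of $T_\rho^{\otimes h}$ as words in these two
letters. A \emph{ballot word} is a word in which no initial segment contains
more $\one$s than $\zero$s.

\begin{lemma}\label{lem:ballot}
If $\rho$ is high, then the ballot words generate $T_\rho^{\otimes h}$ over
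$\{\rho\}$.
\end{lemma}

\begin{proof}
By induction on $h$ and Lemma~\ref{lem:split} with $\cO''=\emptyset$, the words
whose first $h-1$ letters form a ballot word generate. It remains to show that
a word with $a$ letters $\one$ and $b<a$ letters $\zero$ lies in the sum of the
images of the operators. After permuting the factors, we may take this word to
be $\one^a\zero^b$.

We apply the $\chi$-trick. The $\F[\xi]$-linear map $g=g_\rho$ is an involution
of $T_\rho[\xi]$, so
$g(\zero^a\otimes g(\zero^b))=g(\zero^a)\otimes\zero^b$. Comparing coefficients
of $\xi^a$ gives
\[
\one^a\zero^b=\sum_{j=0}^a g^{(j)}\bigl(\zero^a\otimes g^{(a-j)}\zero^b\bigr).
\]
The term with $j=0$ vanishes because $a>b$.
\end{proof}

The third lemma finds copies of $T_\rho$ in a single row. To \emph{test} a
label $(s,u)$ in a row means to compare the digits in columns $s$ and $u$. The
test \emph{succeeds} if they differ. It then outputs the letter $\zero$ if the
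nonzero digit is in column $s$, and the letter $\one$ if it is in column $u$.

Regard labels and moves as intervals. A subset $\Sigma\subseteq\cO$ is
\emph{testable} if no two of its members have a common endpoint, and no member
properly contains a move of a label in $\cO$.

\begin{lemma}\label{lem:row}
Let $\Sigma\subseteq\cO$ be testable. Then $\Lambda$ has a filtration by
$\cO$-submodules spanned by monomials, whose associated graded module is a
direct sum of shifts of modules $\bigotimes_{\rho\in\Sigma'}T_\rho$ with
$\Sigma'\subseteq\Sigma$. Each monomial lies in a summand for which $\Sigma'$
is the set of tests in $\Sigma$ that succeed on it, and it is the basis element
given by the output letters.
\end{lemma}

\begin{proof}
For a column $v$, let $I_v=[s,u]$ if $v$ is an endpoint of $(s,u)\in\Sigma$,
and let $I_v=[v,v]$ otherwise. Let $\hgt(v)$ be the midpoint of $I_v$. The two
endpoints of a member of $\Sigma$ have the same height.

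Let $(a,b)$ be a move of a label in $\cO$, with $(a,b)\notin\Sigma$. We claim
that $a<\min I_b$. This is clear unless $b$ is the right endpoint of some
$(s,b)\in\Sigma$, and in that case it follows from testability. In the same way
$\max I_a<b$. Hence
\[
\min I_a\le a<\min I_b\qquad\text{and}\qquad\max I_a<b\le\max I_b,
\]
so that $\hgt(a)<\hgt(b)$.

Define the height of a monomial of $\Lambda$ to be the sum of the heights of
the columns of its nonzero digits. Filter $\Lambda$ by the spans of the
monomials of height at least a given number. Each term of an operator moves
some digits along moves of its label. So the filtration is stable, and on the
associated graded module only the moves in $\Sigma$ survive. There the operator
$g_\rho^{(1)}$, for $\rho=(s,u)\in\Sigma$, changes the digits $(1,0)$ in
columns $s,u$ into $(0,1)$ and kills all other monomials. Every other operator
is zero. This is the required description.
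\end{proof}

\subsection{Reduced monomials}\label{sub:reduced}
Besides $K$, fix positive integers $\ell$ and $m_1$, and put $m=m_1+1536\,\ell$.
We describe a procedure that reads the $m$ rows of a monomial in order. At the
start, the \emph{active} labels are all the labels of length at most $2\ell$. A
label ceases to be active when it is either \emph{retired} or \emph{abandoned}.

\smallskip\noindent
\emph{First phase (the first $m_1$ rows).} Put
$h_t=\lceil \ell/(2^t-1)\rceil$. Test $(K,K+1)$ in successive rows until it has
succeeded $h_1$ times, and retire it. Starting from the next row, test
$(K,K+2)$ until it has succeeded $h_2$ times, and retire it. Continue in this
way up to $(K,K+2\ell)$. Any rows left over are read with no test. If the $m_1$
rows run out first, call the phase \emph{incomplete} and abandon the remaining
high labels.

\smallskip\noindent
\emph{Second phase (the last $1536\,\ell$ rows).} Only low labels are now
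active. Give a label $\rho$ of length $t$ the \emph{deadline}
\[
\delta(\rho)=256\,(t+\ell)\le768\,\ell .
\]
The phase consists of rounds $r=1,\dots,768\,\ell$, each using two rows. Let
$\cM_r$ be the set of labels which are minimal, for inclusion of intervals,
among those active at the start of round $r$. Distinct members of $\cM_r$ have
distinct left endpoints and distinct right endpoints. So they are the edges of
a disjoint union of increasing paths on the set of columns. Number the edges of
each path from the left. Test the odd-numbered edges in the first row of the
round, and retire those that succeed. Do the same with the even-numbered edges
in the second row. Finally, abandon all labels with deadline $r$ that are still
active.

\smallskip
In each row the set of labels tested is testable with respect to the active
labels. In the second phase this holds by construction. In the first phase,
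while $(K,K+t)$ is being tested, every move of an active label either begins to
the left of $K$ or has length at least $t$.

We call the list of successes and failures the \emph{record}. The choice of
tests depends only on the record so far, and not on the output letters.

\begin{definition}
A monomial of $S_m$ is \emph{reduced} if the output of every retired high label
is a ballot word and the output of every retired low label is $\zero$. Let
$\Gamma$ be the set of reduced monomials.
\end{definition}

\begin{proposition}\label{prop:generate}
The set $\Gamma$ generates $S_m$ as an $\A$-module.
\end{proposition}

\begin{proof}
Consider a moment in the procedure, with a given record so far. Let $\cO$ be
the set of active labels and let $i$ be the number of unread rows. Let $N$ be
the tensor product of one copy of $T_\rho$ for each past success of each label
$\rho\in\cO$. A basis element of $N\otimes\Lambda^{\otimes i}$ specifies the
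letters of these successes and the unread rows, so it determines the rest of
the procedure. Call it \emph{good} if every label retired from this moment on
satisfies the condition in the definition of $\Gamma$.

We claim that the good elements generate $N\otimes\Lambda^{\otimes i}$ over
$\cO$. At the initial moment this says that $\Gamma$ generates
$\Lambda^{\otimes m}$, which proves the proposition by Lemma~\ref{lem:lift}. At
the final moment it is trivial. We argue by backward induction.

Suppose that the next step reads a row, with test set $\Sigma$. Filter the
first factor $\Lambda$ as in Lemma~\ref{lem:row}. The resulting filtration of
$N\otimes\Lambda^{\otimes i}$ is finite in each degree. Its associated graded
module is a direct sum of shifts of the modules
\[
N\otimes\bigotimes_{\rho\in\Sigma'}T_\rho\otimes\Lambda^{\otimes(i-1)} .
\]
These are the modules attached to the possible next moments, and the notions of
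a good element agree. So the good elements generate the associated graded
module, and hence the module itself.

Suppose that the next step retires or abandons a set $\cO'$ of labels. The
labels that stay active act trivially on $N$, and the module attached to the
next moment is $\Lambda^{\otimes i}$. If a high label is retired, let $\Gamma'$
be the set of ballot words, which generates $N$ by Lemma~\ref{lem:ballot}. If
low labels are retired, then $N=\bigotimes_{\rho\in\cO'}T_\rho$ is generated by
$\Gamma'=\{\zero\otimes\dots\otimes\zero\}$. If labels are abandoned, let
$\Gamma'$ be the whole basis of $N$. In each case the good elements are the
tensor products of an element of $\Gamma'$ and a good element for the next
moment. They generate by Lemma~\ref{lem:split}.
\end{proof}

\section{Counting the generators}\label{sec:count}

Write $\Gamma(z)=\sum_{\mu\in\Gamma}z^{\deg\mu}$. For real $0<z<1$, any set of
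$\A$-generators of $S_m$ satisfies $\A(z)\Gamma(z)\ge(1-z)^{-m}$. In this
section we show that the reduced monomials almost give equality.

\begin{proposition}\label{prop:count}
There is an absolute constant $\ell_0$ with the following property. Let
$0<z<1$, let $K\ge0$ be least such that $z^{2^K}\le1/16$, and put $p=z^{2^K}$.
Let $\ell\ge\max(K,\ell_0)$ and $m_1=\lceil64\,\ell/p\rceil$. Then
$m\le200\,\ell/p$, and
\[
\A(z)\,\Gamma(z)\le(1+2^{-\ell/2})\,(1-z)^{-m}.
\]
\end{proposition}

The bound on $m$ holds because $m_1\le65\,\ell/p$ and
$1536\,\ell\le96\,\ell/p$. We keep the hypotheses of the proposition for the
rest of this section.

\subsection{Random monomials}
Put $p_s=z^{2^s}$. Choose the digits $a_{i,s}$, for $1\le i\le m$ and $s\ge0$,
independently, with $a_{i,s}=1$ having probability $p_s/(1+p_s)$. This is the
analogue of a standard model for random partitions \cite{Fristedt}. Since
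$\prod_s(1+p_s)=(1-z)^{-1}$, a monomial $\mu$ is chosen with probability
$(1-z)^mz^{\deg\mu}$. Therefore
\begin{equation}\label{eq:prob}
(1-z)^m\,\Gamma(z)=\Pr(\mu\text{ is reduced}).
\end{equation}
A test of $\rho=(s,u)$ succeeds with probability
\begin{equation}\label{eq:success}
\frac{p_s+p_u}{(1+p_s)(1+p_u)}\ \ge\ \frac{p_s}{1+p_s}\ \ge\ \frac{p_s}2 .
\end{equation}
Given success, it outputs $\one$ with probability $y_\rho/(1+y_\rho)$, where
\[
y_\rho=p_u/p_s=z^{2^s(2^t-1)}<1,\qquad t=u-s .
\]
A complete record determines all the tests made, and these tests involve
pairwise disjoint pairs of digits. The event that this record occurs imposes
one separate condition on each pair. So, \emph{conditionally on the record, the
output letters are independent and have the distribution just described}.

\subsection{The first phase}
Put $y_t=y_{(K,K+t)}=p^{2^t-1}$.

\begin{lemma}\label{lem:first}
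The probability that every retired high label outputs a ballot word is at most
\[
2^{-\ell}+\prod_{t=1}^{2\ell}\bigl(1-y_t+2^{-\ell}\bigr).
\]
\end{lemma}

\begin{proof}
The phase needs $\sum_{t\le2\ell}h_t\le4\ell$ successes. By \eqref{eq:success},
each test succeeds with probability at least $p/2$, whatever the past. A
binomial variable with parameters $m_1$ and $p/2$ has mean at least $32\ell$.
By Chernoff's bound, the phase is therefore incomplete with probability at most
$e^{-4\ell}\le2^{-\ell}$.

The number of ballot words of length $h$ with $i$ letters $\one$ is
$\binom hi-\binom h{i-1}$ if $i\le h/2$, and zero otherwise. For $0<y<1$ we
have
\[
\sum_{i\le h/2}\Bigl(\binom hi-\binom h{i-1}\Bigr)y^i
\le(1-y)(1+y)^h+\sum_{i>h/2}\binom h{i-1}y^i
\le(1-y)(1+y)^h+(2\sqrt y)^h .
\]
Since $p\le1/16$, we have $2\sqrt{y_t}\le2^{-(2^t-1)}$, and so
$(2\sqrt{y_t})^{h_t}\le2^{-\ell}$. Condition on a record in which the phase is
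complete. The output of $(K,K+t)$ is then a ballot word with probability at
most $1-y_t+2^{-\ell}$, independently for different $t$.
\end{proof}

\subsection{The second phase}
Let $\Delta$ be the number of abandoned low labels. Each of them can cost a
factor of up to $2$ in the count. So we need an exponential moment of $\Delta$,
and not just the probability that it is nonzero.

\begin{lemma}\label{lem:delta}
$\E\,2^{\Delta}\le\exp(\ell\,2^{-\ell})$.
\end{lemma}

\begin{proof}
Let $\cO_r$ be the set of active labels after round $r$, and let $\Delta_r$ be
the number of low labels abandoned up to then. Put
\[
w_r(\rho)=2^{(r-\delta(\rho))/256},\qquad
Y_r=\Delta_r+\sum_{\rho\in\cO_r}w_r(\rho).
\]
There are $K\le\ell$ low labels of each length, so
$Y_0\le K\sum_{t\ge1}2^{-t-\ell}\le\ell\,2^{-\ell}$. After the last round
$Y_r=\Delta$. It is therefore enough to show that $e^{Y_r}$ is a
supermartingale.

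For $\rho\in\cO_{r-1}$ we have $w_r(\rho)\le1$, with equality if $\rho$ is
abandoned in round $r$. Consequently
\begin{equation}\label{eq:increment}
Y_r-Y_{r-1}=(1-2^{-1/256})\sum_{\rho\in\cO_{r-1}}w_r(\rho)
\;-\sum_{\substack{\rho\in\cM_r\\ \rho\text{ succeeds}}}w_r(\rho).
\end{equation}
Put $W=\sum_{\rho\in\cM_r}w_r(\rho)$. Every member of $\cO_{r-1}$ contains some
$\sigma\in\cM_r$. At most $j+1$ intervals contain $\sigma$ and are longer than
it by $j$, and each of them has weight $2^{-j}w_r(\sigma)$. As
$\sum_{j\ge0}(j+1)2^{-j}=4$, the first term on the right of
\eqref{eq:increment} is at most $4W/256=W/64$.

By the choice of $K$, we have $p_s>1/16$ for $s<K$. So, given the earlier
rounds, the tests of the members of $\cM_r$ succeed independently, each with
probability at least $1/32$. Also $1-e^{-w}\ge w/2$ for $0\le w\le1$. Hence
\[
\E\bigl(e^{Y_r-Y_{r-1}}\mid\text{earlier rounds}\bigr)
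\le e^{W/64}\prod_{\rho\in\cM_r}\Bigl(1-\frac{w_r(\rho)}{64}\Bigr)\le1 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Every low label of length at most $2\ell$ is either abandoned, or retired after
exactly one success. Given the record, the probability that all retired low
labels output $\zero$ is thus
\[
\prod_{\rho\text{ low, retired}}\frac1{1+y_\rho}
\le2^\Delta\prod_{t=1}^{2\ell}\prod_{s=0}^{K-1}\frac1{1+z^{2^s(2^t-1)}}
=2^\Delta\prod_{t=1}^{2\ell}\frac{1-z^{2^t-1}}{1-y_t}.
\]
The two phases are independent, and $\prod_t(1-y_t)\ge1-\sum_ty_t\ge14/15$. So
\eqref{eq:prob} and Lemmas~\ref{lem:first} and~\ref{lem:delta} give
\[
(1-z)^m\,\Gamma(z)\le\bigl(1+O(\ell\,2^{-\ell})\bigr)
\prod_{t=1}^{2\ell}(1-z^{2^t-1}),
\]
with an absolute implied constant. Since $2\ell\ge K+\ell$, we have
\[
\sum_{t>2\ell}z^{2^t-1}\le\sum_{j\ge\ell}p^{2^j}\le2^{-\ell}.
\]
The last product is therefore at most $(1-2^{-\ell})^{-1}\A(z)^{-1}$. The
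proposition follows if $\ell_0$ is large enough.
\end{proof}

\section{The asymptotic formula}\label{sec:proof}

Proposition~\ref{prop:count} is an upper bound for one value of a power series.
We now deduce from it upper and lower bounds for individual coefficients.

\subsection{The size of the main term}

\begin{lemma}\label{lem:coefficient}
Let $d\ge1$ and $k=\lfloor\log_2(d+1)\rfloor$, and let $B$ be a sub-Hopf algebra
of $\A$.
\begin{itemize}
\item[(i)] If $r\ge k$ and $j\le d$, then $f^B(r,j)\ge0$.
\item[(ii)] If $n\ge4k$ and $z=d/(n+d)$, then
$F_n^B(z)\le16\,(d+1)^9\,f^B(n,d)\,z^d$.
\end{itemize}
\end{lemma}

\begin{proof}
The series
\[
U(z)=\prod_{t=1}^k\frac{1+z+\dots+z^{2^t-2}}{1-z^{\lambda_t}}=\sum_jU_jz^j
\]
has non-negative coefficients. Since $2^{k+1}-1>d$, formula \eqref{eq:B} shows
that $F^B_r(z)$ agrees with $U(z)(1-z)^{k-r}$ through degree $d$. This proves
(i). The factors of \eqref{eq:B} are at most $1$ for $0<z<1$, so we also have
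$F_n^B(z)\le U(z)(1-z)^{k-n}$.

Now take $z=d/(n+d)$, and put $b(r,j)=\binom{r+j}{j}z^j(1-z)^r$. We obtain
\begin{equation}\label{eq:convolution}
\frac{f^B(n,d)\,z^d}{F_n^B(z)}\ \ge\
(1-z)\sum_{j\le d}\frac{U_jz^j}{U(z)}\;b(n-k-1,\,d-j).
\end{equation}
The weights $U_jz^j/U(z)$, for $j\ge0$, form a probability distribution. Its
mean is
\[
\sum_{t=1}^k\bigl(\phi(1)-\phi(2^t-1)+\phi(\lambda_t)\bigr),
\qquad\text{where }\phi(a)=\frac{az^a}{1-z^a},\quad\phi(\infty)=0 .
\]
As $\phi$ is decreasing, the mean is at most $k\phi(1)=kd/n$. By Markov's
inequality, at least half of the weight lies on the range $j\le2kd/n$. Note
that $2kd/n\le d/2$.

It remains to bound $b(n-k-1,d-j)$ from below on this range. First, $b(n,d)$ is
the largest probability in the binomial distribution with parameters $n+d$ and
$z$. That distribution has mean $d$, so at least half of its mass lies on
$\{0,\dots,2d-1\}$. Thus $b(n,d)\ge1/(4d)$. Next, for $d-2kd/n\le i\le d$ and
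$n-k\le r\le n$,
\[
\frac{b(n,i)}{b(n,i-1)}=\frac{1+n/i}{1+n/d}\le1+\frac ni-\frac nd\le e^{4k/d},
\qquad
\frac{b(r,i)}{b(r-1,i)}=\frac{r+i}{r}\cdot\frac n{n+d}\le2 .
\]
Hence $b(n-k-1,d-j)\ge2^{-k-1}e^{-4k}/(4d)$ for $j\le2kd/n$. Finally
$1-z\ge1/(d+1)$ and $2^ke^{4k}\le(d+1)^7$. Substituting these bounds into
\eqref{eq:convolution} gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $c=2^{-24}$, and put
\[
z=\frac d{n+d},\qquad \ell=\lfloor2^{-18}\nu\rfloor,\qquad
\varepsilon=2^{-\ell/2}.
\]
Let $K$, $p$, $m$ and $\Gamma$ be as in Proposition~\ref{prop:count}, and let
$k$ be as in Lemma~\ref{lem:coefficient}.

We first check the hypotheses, for $\nu_0$ large. We have
$\log_2(d+1)\le c\nu+1$. This is automatic if $\nu=d$, and follows from
$d\le2^{cn}$ if $\nu=n$. In particular $k\le n/4$. Since $z\le d/(d+1)$, we
have $z^{4(d+1)}\le1/16$, and so $K\le\log_2(d+1)+3\le\ell$. If $K=0$ then
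$p=z\ge\nu/(2n)$, and if $K>0$ then $p>2^{-8}$. In either case
$p\ge2^{-8}\nu/n$, and therefore
\[
m\le200\,\ell/p\le n/4,\qquad n-2m\ge k .
\]

Let $X$ be the free $\A$-module on $\Gamma$. By
Proposition~\ref{prop:generate} there is an exact sequence
\[
0\longrightarrow N\longrightarrow X\longrightarrow S_m\longrightarrow0 .
\]
The Poincar\'e series satisfy $X(z)=\A(z)\Gamma(z)=(1-z)^{-m}+N(z)$. At our
chosen value of $z$, Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:N}
N(z)\le\varepsilon(1-z)^{-m},\qquad X(z)\le2(1-z)^{-m}.
\end{equation}
Tensor the sequence with $S_{n-m}$. The middle term remains free, so we get an
exact sequence
\begin{equation}\label{eq:exact}
0\to\Tor_1^B(\F,S_n)\to Q_B(N\otimes S_{n-m})\to Q_B(X\otimes S_{n-m})
\to Q_BS_n\to0 .
\end{equation}
The Poincar\'e series of $Q_B(X\otimes S_{n-m})$ is
\[
G(z)=\sum_jG_jz^j=X(z)F^B_{n-m}(z)=F_n^B(z)+N(z)F^B_{n-m}(z).
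\]

To bound the remaining terms we use $\Gamma$ again, on a second set of $m$
variables. The module $N\otimes S_{n-m}$ is a quotient of the free $\A$-module
$N\otimes X\otimes S_{n-2m}$. So the dimension of $Q_B(N\otimes S_{n-m})$ in
degree $d$ is at most $R_d$, where
\[
R(z)=\sum_jR_jz^j=N(z)X(z)F^B_{n-2m}(z)
=N(z)F^B_{n-m}(z)+N(z)^2F^B_{n-2m}(z)
\]
is the Poincar\'e series of $Q_B(N\otimes X\otimes S_{n-2m})$. By
Lemma~\ref{lem:coefficient}(i), both summands on the right have a non-negative
coefficient in degree $d$. Hence
\begin{equation}\label{eq:G}
f^B(n,d)\le G_d\le f^B(n,d)+R_d .
\end{equation}
By \eqref{eq:exact}, the dimension of $Q_BS_n$ in degree $d$ lies between
$G_d-R_d$ and $G_d$. We conclude that
\[
\bigl|\dim P_BH_d(BV_n)-f^B(n,d)\bigr|\le R_d
\qquad\text{and}\qquad
\dim\Tor_1^B(\F,S_n)_d\le R_d .
\]

All the coefficients of $R$ are non-negative. So \eqref{eq:N} and
Lemma~\ref{lem:coefficient}(ii) give
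\[
R_d\le z^{-d}R(z)\le2\varepsilon z^{-d}F_n^B(z)
\le32\,\varepsilon\,(d+1)^9f^B(n,d).
\]
The same lemma shows that $f^B(n,d)>0$. Since $\ell/2\ge32c\nu-1$, we have
\[
32\,\varepsilon\,(d+1)^9\le2^{15-23c\nu}\le2^{-c\nu}
\]
for $\nu_0$ large. This proves (i) and (ii).

For (iii), take $B=\A$, and consider the monomials of degree $d$ in $S_n$ whose
first $m$ exponents form a reduced monomial. They index a basis of
$Q_\A(X\otimes S_{n-m})$ in degree $d$. So they span $Q_\A S_n$ in that degree,
and there are $G_d$ of them. Now apply \eqref{eq:G}. \qed

\begin{remark}\label{rem:sharp}
We have
\[
F_n^\A(z)=\prod_{t\le n}(1+z+\dots+z^{2^t-2})\cdot\prod_{t>n}(1-z^{2^t-1}),
\]
and the first product is a polynomial of degree $2^{n+1}-2n-2$. Hence
$f^\A(n,2^{n+1}-1)=-1$, and the range $d\le2^{cn}$ cannot be extended to any
$c>1$.
\end{remark}

\begin{question}
Fix $c<1$. Does $\dim P_\A H_d(BV_n)/f^\A(n,d)$ tend to $1$ as $n\to\infty$,
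uniformly for $n\le d\le2^{cn}$?
\end{question}

\section{Applications to the algebra $\bigoplus_nP_\A H_*(BV_n)$}
\label{sec:appl}

In this section we prove the two parts of Corollary~\ref{cor:main}. Throughout,
$n,d\to\infty$ with $d/(n+d)\to q\in(0,1)$.

\subsection{The density of annihilated classes}
Write $1/B(z)=\sum_j\beta_jz^j$. By \eqref{eq:B}, this series converges
absolutely for $|z|<1$. From \eqref{eq:F} we get
\[
\frac{f^B(n,d)}{\dim H_d(BV_n)}
=\sum_{j=0}^d\beta_j\prod_{i=0}^{j-1}\frac{d-i}{n-1+d-i}.
\]
For fixed $j$ the product tends to $q^j$. It is at most $(d/(n-1+d))^j$, which
for large $n$ is at most $((1+q)/2)^j$. By dominated convergence the sum tends
to $1/B(q)$. Corollary~\ref{cor:main}(i) now follows from
Theorem~\ref{thm:main}(i).

\begin{example}
Let $D$ be the sub-Hopf algebra with dual
$\A^*/(\xi_1^2,\xi_2^4,\xi_3^8,\dots)$, which appears in Palmieri's
stratification theorem \cite{Palmieri}. The first stratification conjecture of
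\cite{Ha} concerns the map induced on coinvariants by the inclusion
$P_\A H_*(BV_n)\subseteq P_DH_*(BV_n)$. For the inclusion itself we find
\[
\frac{\dim P_\A H_d(BV_n)}{\dim P_DH_d(BV_n)}\longrightarrow
\prod_{t\ge1}\bigl(1-q^{2^t(2^t-1)}\bigr).
\]
\end{example}

\subsection{Almost all of the algebra is decomposable}
Let $H=\bigoplus_nH_*(BV_n)$, which is the tensor algebra on $H_*(BV_1)$. Let
$\cP=P_\A H$, and let $\cP^+$ be its part of positive rank. Anick \cite{Anick}
proved that $\cP$ is a free associative algebra. We recall the short argument
for what we need. Choose bihomogeneous elements $\gamma_i\in\cP^+$ which
minimally generate the right ideal $\cP^+H$. A graded right ideal in a tensor
algebra is free on any minimal homogeneous set of generators. So each
$a\in\cP^+$ is uniquely of the form $\sum_i\gamma_ia_i$ with $a_i\in H$.
Applying $\theta\in\bar\A$ gives $\sum_i\gamma_i(a_i\theta)=0$, whence
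$a_i\in\cP$. Therefore $\cP^+=\bigoplus_i\gamma_i\cP$, and the $\gamma_i$ form
a basis of the indecomposables of $\cP$.

Let $I(n,d)$ be the number of $\gamma_i$ of rank $n$ and degree $d$, and put
\[
u_n=(1-q)^n\sum_j\dim P_\A H_j(BV_n)\,q^j,\qquad
v_n=(1-q)^n\sum_jI(n,j)\,q^j .
\]
Then $0\le v_n\le u_n\le1$. The series $u(w)=\sum_{n\ge0}u_nw^n$ and
$v(w)=\sum_{n\ge1}v_nw^n$ satisfy $u=1+vu$.

Since $S_n$ is a quotient of $\A\otimes Q_\A S_n$, we have $u_n\ge1/\A(q)$. For
an upper bound, apply Proposition~\ref{prop:count} with $z=q$ and
$\ell=\lfloor pn/200\rfloor$, so that $m\le n$. The products of reduced
monomials with arbitrary monomials in $x_{m+1},\dots,x_n$ generate $S_n$. Hence
$u_n\le(1+2^{-\ell/2})/\A(q)$ for large $n$.

Thus $u_n$ converges exponentially fast to $1/\A(q)>0$. So $u(w)$ extends
meromorphically to a disc of radius greater than $1$, with a simple pole at
$w=1$. It follows that $v=1-1/u$ is holomorphic at $w=1$. The series $v$ has
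non-negative coefficients and radius of convergence at least $1$. By
Pringsheim's theorem this radius is greater than $1$, so $v_n$ decays
exponentially. Finally, Stirling's formula gives
\[
I(n,d)\le v_n\,q^{-d}(1-q)^{-n}=v_n\,e^{o(n)}\dim H_d(BV_n).
\]
Together with part (i), this proves Corollary~\ref{cor:main}(ii). \qed

\begin{thebibliography}{99}

\bibitem{AM} J.\,F. Adams and H.\,R. Margolis, \emph{Sub-Hopf-algebras of the
Steenrod algebra}, Proc. Cambridge Philos. Soc. 76 (1974), 45--52.

\bibitem{Anick} D.\,J. Anick, \emph{On the homogeneous invariants of a tensor
algebra}, in: Algebraic Topology (Evanston, 1988), Contemp. Math. 96, Amer.
Math. Soc. (1989), 15--17.

\bibitem{CW} D.\,P. Carlisle and R.\,M.\,W. Wood, \emph{The boundedness
conjecture for the action of the Steenrod algebra on polynomials}, in: Adams
Memorial Symposium on Algebraic Topology 2, London Math. Soc. Lecture Note Ser.
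176 (1992), 203--216.

\bibitem{CH} M.\,C. Crabb and J.\,R. Hubbuck, \emph{Representations of the
homology of $BV$ and the Steenrod algebra II}, Progr. Math. 136 (1996),
143--154.

\bibitem{Fristedt} B. Fristedt, \emph{The structure of random partitions of
large integers}, Trans. Amer. Math. Soc. 337 (1993), 703--735.

\bibitem{Ha} L\^e Minh H\`a, \emph{Sub-Hopf algebras of the Steenrod algebra
and the Singer transfer}, Geom. Topol. Monogr. 11 (2007), 81--105;
arXiv:0903.4910.

\bibitem{Kameko} M. Kameko, \emph{Products of projective spaces as Steenrod
modules}, PhD thesis, Johns Hopkins University (1990).

\bibitem{Milnor} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of
Math. 67 (1958), 150--171.

\bibitem{MM} J. Milnor and J.\,C. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{Nam} T.\,N. Nam, \emph{$\A$-g\'en\'erateurs g\'en\'eriques pour
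l'alg\`ebre polynomiale}, Adv. Math. 186 (2004), 334--362.

\bibitem{Palmieri} J.\,H. Palmieri, \emph{Quillen stratification for the
Steenrod algebra}, Ann. of Math. 149 (1999), 421--449.

\bibitem{Peterson} F.\,P. Peterson, \emph{Generators of
$H^*(\mathbb{R}P^\infty\times\mathbb{R}P^\infty)$ as a module over the Steenrod
algebra}, Abstracts Amer. Math. Soc. 833-55-89 (1987).

\bibitem{PD} D.\,V. Ph\'uc and P.\,V. Danchev, \emph{Two-sided dimension bounds
for the Peterson hit problem via projections and matrix minors},
arXiv:2608.02623.

\bibitem{Powell} G. Powell, \emph{Symmetric powers, Steenrod operations and
representation stability}, arXiv:1809.08781.

\bibitem{Singer} W.\,M. Singer, \emph{The transfer in homological algebra},
Math. Z. 202 (1989), 493--523.

\bibitem{Sum} N. Sum, \emph{On the Peterson hit problem}, Adv. Math. 274
(2015), 432--489.

\bibitem{Sum5} N. Sum, \emph{On the hit problem of rank five},
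arXiv:2609.32475.

\bibitem{WWY} G. Walker and R.\,M.\,W. Wood, \emph{Young tableaux and the
Steenrod algebra}, Geom. Topol. Monogr. 11 (2007), 379--397.

\bibitem{WW} G. Walker and R.\,M.\,W. Wood, \emph{Polynomials and the mod $2$
Steenrod algebra}, Volumes 1 and 2, London Math. Soc. Lecture Note Ser. 441 and
442, Cambridge Univ. Press (2018).

\bibitem{Wood} R.\,M.\,W. Wood, \emph{Steenrod squares of polynomials and the
Peterson conjecture}, Math. Proc. Cambridge Philos. Soc. 105 (1989), 307--309.

\end{thebibliography}
\end{document}
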